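\documentclass{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Null}{\mathrm{Null}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Free}{\mathrm{Free}_{\mathbb E_0}^{\mathbb E_1}}
\newcommand{\bS}{\mathbb S}
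\newcommand{\Fp}{\mathbb F_p}
\newcommand{\sA}{\mathscr A}
\newcommand{\cZ}{\mathcal Z}

\title{Constant spectral Mackey functors, one subgroup at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan proved that the genuine $C_{p^n}$-spectra whose restriction maps are equivalences are the modules over the free $\mathbb E_1$-algebra on an explicit $\mathbb E_0$-algebra. We give a short proof by induction on $n$. The inductive step glues a $C_{p^n}$-spectrum from its Borel spectrum and its categorical $C_p$-fixed points. For a constant object, the gluing datum is a single nullhomotopy.

We also recover Pan's reconstruction theorem for genuine $C_{p^n}$-spectra and Pan's computation of the $\mathbb Z$-graded equivariant Steenrod algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. By work of Guillou--May \cite{GM} and Barwick \cite{Bar}, a genuine $G$-spectrum is a spectral Mackey functor: a family of fixed point spectra $X^H$ linked by coherent restrictions and transfers. Call $X$ \emph{constant} if its restrictions are equivalences. In a constant Mackey functor of abelian groups, each transfer must be multiplication by the index. For spectra the transfers are additional structure, which led Pan \cite{Pan} to the following question.

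\begin{ques}
What must be added to a spectrum $V$ to make it the fixed point spectrum of a constant $G$-spectrum?
\end{ques}

Pan showed that the answer is a module structure over an $\mathbb E_1$-ring $R_G$ (Theorem~\ref{thm:morita}), and determined this ring for cyclic $p$-groups. Our purpose is to give a simpler proof of the latter result.

\begin{thm}[{\cite[Theorem 4.6]{Pan}}; Theorem~\ref{thm:main}]\label{thm:intro-main}
For every prime $p$ and every $n\geqslant1$, there is an equivalence of $\mathbb E_1$-rings
\[R_{C_{p^n}}\simeq\Free\bigl(\bS\to\cof(\tilde R_{C_{p^n}}\to\bS)\bigr),\]
where $\tilde R_{C_{p^n}}\to\bS$ is the map of Construction~\ref{con:R}.
\end{thm}

The proof in \cite{Pan} treats all subgroups at once. It reconstructs naive $C_{p^n}$-spectra by comonadicity. It then reconstructs genuine ones by monadicity, which requires the tom Dieck splitting and a construction of colimits by hand. Finally it transforms the result through a chain of pullbacks of diagram categories. We replace these steps by one gluing statement, for the smallest nontrivial subgroup.

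\begin{thm}[Theorem~\ref{thm:glue}]\label{thm:intro-glue}
Let $G=C_{p^n}$, let $N$ be its subgroup of order $p$, and let $Q=G/N$. A genuine $G$-spectrum is equivalent to the following data:
\begin{itemize}
\item a Borel $G$-spectrum $M$,
\item a genuine $Q$-spectrum $Y$,
\item a factorization $M_{hN}\to Y^e\to M^{hN}$ of the norm in Borel $Q$-spectra.
\end{itemize}
\end{thm}

Informally, Theorem~\ref{thm:intro-main} follows like this. For a constant object with value $V$, the spectrum $M$ and the second map carry no information. The first map is then a lift of the norm along $V\to V^{hN}$, which is a nullhomotopy. So each subgroup contributes one nullhomotopy, and the free algebra is the universal ring carrying these. Iterating Theorem~\ref{thm:intro-glue} also gives the reconstruction theorem \cite[Theorem 3.2]{Pan} (Corollary~\ref{cor:recon}).

Gluing by factorizations is an idea of MacPherson--Vilonen \cite{MV}. Franjou--Pirashvili \cite[Theorem 8.7]{FP} showed that a recollement of abelian categories has this form if its closed part admits an exact retraction and a homological condition holds. Theorem~\ref{thm:intro-glue} is a stable version, with categorical fixed points as the retraction. Factorizations of the $C_p$-norm also define the topological Cartier modules of Antieau--Nikolaus \cite{AN}. The recollement itself is the usual isotropy separation, more often described through geometric fixed points \cite{NS,AMR}.

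As in \cite{Pan}, we end with an application to Steenrod operations.

\begin{thm}[{\cite[Theorem 5.4]{Pan}}; Theorem~\ref{thm:steenrod}]
The $\mathbb Z$-graded $C_{p^n}$-equivariant mod $p$ Steenrod algebra is a split square-zero extension of $\Fp\{1,\beta\}$ by a free bimodule, whose ranks are given by \eqref{eq:ranks}.
\end{thm}

Here we follow Pan's outline, including its use of a theorem of Caruso \cite{Car}. We shorten it by deducing the square-zero property from naturality, and the freeness from self-injectivity. No proof below relies on a result of \cite{Pan}.

\medskip
\noindent\textbf{Notation and convention.}
Category means $\infty$-category, and module means left module. We write $\mathcal C^\simeq$ for the underlying anima of $\mathcal C$, $F(-,-)$ for mapping spectra, $\Hom$ for internal Hom, and $\Null(f)$ for the anima of nullhomotopies of $f$. Genuine and Borel $G$-spectra form the categories $\Sp_G$ and $\Sp^{BG}$. A spectrum regarded as a Borel spectrum has trivial action.

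A functor over a category $\mathcal B$ is an equivalence if, for every small diagram $b\colon K\to\mathcal B$, it induces an equivalence between the anima of lifts of $b$. Indeed, it then induces an equivalence on $\Fun(K,-)^\simeq$, and the cases $K=\Delta^0,\Delta^1$ give essential surjectivity and full faithfulness. Adjunctions, full faithfulness, stability, exactness and kernels are all preserved by $\Fun(K,-)$, so we suppress $K$. \emph{When a proof computes the anima of lifts of an object, objects stand for $K$-diagrams and maps for natural transformations.}

\section{Constant spectral Mackey functors as modules}

In this section $G$ is any finite group. We recall the definition of $R_G$ from \cite[Section 2]{Pan}.

\begin{defn}
A genuine $G$-spectrum $X$ is \emph{constant} if the restriction $X^G\to X^H$ is an equivalence for all $H\leq G$. Equivalently, $G/H\mapsto X^H$ is a constant functor on the opposite of the orbit category. These objects span a full subcategory $\Sp_G^\const\subseteq\Sp_G$, which we regard as a category over $\Sp$ by $X\mapsto X^G$.
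\end{defn}

\begin{thm}\label{thm:morita}
There is an $\mathbb E_1$-ring $R_G$, unique up to equivalence, such that $\Sp_G^\const\simeq\Mod_{R_G}$ over $\Sp$.
\end{thm}

\begin{proof}
The constant objects are those local for all shifts of the maps $\Sigma^\infty_+G/H\to\bS$. So $\Sp_G^\const$ is presentable and stable, and the localization $P$ of $\bS$ corepresents $(-)^G$ on it. Fixed points preserve colimits, so $\Sp_G^\const$ is closed under colimits and $P$ is compact. It is a generator because $X^G=0$ forces $X^H=0$ for all $H$. By the Schwede--Shipley theorem \cite[Theorem 7.1.2.1]{HA}, $F(P,-)$ lifts to an equivalence with modules over $F(P,P)^{\mathrm{op}}$. Uniqueness holds since any ring is recovered in this way from the object corepresenting its forgetful functor.
\end{proof}

\section{A one-step reconstruction of genuine \texorpdfstring{$C_{p^n}$}{Cpn}-spectra}

From now on $G=C_{p^n}$ with $n\geqslant1$, $N$ is its subgroup of order $p$, and $Q=G/N$. We use three standard facts.

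\begin{itemize}
\item[(A)] For any finite group $\Gamma$, the forgetful functor $u\colon\Sp_\Gamma\to\Sp^{B\Gamma}$ has fully faithful left and right adjoints $u_!$ and $u_*$ \cite[Section 6.3]{MNN}. Let $\nu\colon u_!\to u_*$ be the transformation with $u\nu=\mathrm{id}$. It is invertible on $\bS[\Gamma]$, by the Wirthm\"uller isomorphism.
\item[(B)] The functor $(-)^N\colon\Sp_G\to\Sp_Q$ is right adjoint to inflation and preserves colimits. It restricts to an equivalence on the full subcategory of those $X$ with $X^H=0$ for all $H\not\supseteq N$; see \cite[Section II.9]{LMS} or \cite[Proposition II.2.14]{NS}.
\item[(C)] The norm $\Nm\colon(-)_{hN}\to(-)^{hN}$ is a transformation of functors $\Sp^{BG}\to\Sp^{BQ}$, and it is invertible on $\bS[G]$ \cite[Sections I.1 and I.3]{NS}.
\end{itemize}

Every nontrivial subgroup of $G$ contains $N$. Hence (B) gives an equivalence
\begin{equation}\label{eq:kernel}
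(-)^N\colon\ker u\xrightarrow{\ \simeq\ }\Sp_Q.
\end{equation}

The first lemma is a form of the Adams isomorphism. We prove it using Klein's characterization of the norm as an assembly map \cite{Kl}.

\begin{lem}\label{lem:adams}
For $M\in\Sp^{BG}$ there are natural equivalences
\[(u_!M)^N\simeq u_!(M_{hN}),\qquad (u_*M)^N\simeq u_*(M^{hN}),\]
under which $u(\nu_M^N)$ is the norm $\Nm_M$.
\end{lem}

\begin{proof}
The functor $u$ commutes with inflation, and passing to right adjoints gives the second equivalence. With (A) and (C), it shows that
\[(u_!\bS[G])^N\simeq u_*(\bS[G]^{hN})\simeq u_*\bS[Q]\simeq u_!\bS[Q].\]
Since $\bS[G]$ generates $\Sp^{BG}$ and $(u_!-)^N$ preserves colimits, this functor lands in the image of $u_!$. Thus $(u_!M)^N\simeq u_!L(M)$, where $L(M)=u((u_!M)^N)$.

Both $u(\nu^N)\colon L\to(-)^{hN}$ and $\Nm$ have colimit-preserving source. Both are invertible on $\bS[G]$, hence on all compact objects. Each is therefore the canonical map to $(-)^{hN}$ from the left Kan extension of its restriction to compact objects. So they agree.
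\end{proof}

For a map $f\colon A\to C$, let $\Fact(f)$ be the anima of factorizations $A\to X\to C$ of $f$. Let $\Fact(f;X)$ be its fiber over a given middle object $X$. This is the fiber over $f$ of the composition map
\[\Map(A,X)\times\Map(X,C)\to\Map(A,C).\]

\begin{lem}\label{lem:fact}
\leavevmode
\begin{itemize}
\item[(1)] For $f\colon u_!M\to u_*M'$ and $X$ in $\Sp_\Gamma$, the functor $u$ induces an equivalence $\Fact(f;X)\simeq\Fact(uf;uX)$.
\item[(2)] For $f\colon A\to C$ in a stable category $\mathcal C$, sending $X$ to $\cof(A\to X)$ gives an equivalence $\Fact(f)\simeq(\mathcal C_{/\cof f})^\simeq$, compatible with exact functors.
\end{itemize}
\end{lem}

\begin{proof}
For (1), $u$ is an equivalence on each of the three mapping anima, by adjunction. For (2), pullback along $C\to\cof f$ is an inverse, since pushout squares and pullback squares coincide.
\end{proof}

Every $X\in\Sp_G$ determines a factorization $\tau(X)=(u_!uX\to X\to u_*uX)$ of $\nu_{uX}$. By Lemma~\ref{lem:adams}, $u(\tau(X)^N)$ is a natural factorization of the norm,
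\begin{equation}\label{eq:triangle}
(uX)_{hN}\xrightarrow{\ \tr\ }u(X^N)\xrightarrow{\ \res\ }(uX)^{hN}.
\end{equation}

\begin{thm}\label{thm:glue}
The following square, whose top arrow is \eqref{eq:triangle}, is a pullback:
\[\begin{tikzcd}[column sep=large]
\Sp_G\ar[r]\ar[d,"{(u,\,(-)^N)}"'] & \Fun(\Delta^2,\Sp^{BQ})\ar[d,"{(\ev_{0<2},\,\ev_1)}"]\\
\Sp^{BG}\times\Sp_Q\ar[r,"\Nm\times u"] & \Fun(\Delta^1,\Sp^{BQ})\times\Sp^{BQ}.
\end{tikzcd}\]
\end{thm}

\begin{proof}
Fix $M\in\Sp^{BG}$ and let $\mathcal X_M$ be the anima of its lifts to $\Sp_G$. An equivalence $uX\simeq M$ is the same as a factorization $M\to uX\to M$ of the identity whose first map is invertible. So, by Lemma~\ref{lem:fact}(1), $\tau$ identifies $\mathcal X_M$ with the components of $\Fact(\nu_M)$ on which $\cof(u_!M\to X)$ lies in $\ker u$. Note that $\cof\nu_M$ lies in $\ker u$ as well. Applying Lemma~\ref{lem:fact}(2), then \eqref{eq:kernel}, then Lemma~\ref{lem:fact}(2) again, we get
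\[\mathcal X_M\simeq\bigl((\ker u)_{/\cof\nu_M}\bigr)^\simeq\simeq\bigl((\Sp_Q)_{/\cof\nu_M^N}\bigr)^\simeq\simeq\Fact(\nu_M^N).\]
The composite is $X\mapsto\tau(X)^N$, whose middle object is $X^N$.

Now take fibers over $Y\in\Sp_Q$. The anima of lifts of $(M,Y)$ to $\Sp_G$ is thus $\Fact(\nu_M^N;Y)$. By Lemma~\ref{lem:adams}, and Lemma~\ref{lem:fact}(1) for $\Gamma=Q$, the functor $u$ identifies it with $\Fact(\Nm_M;uY)$. This is the anima of lifts of $(M,Y)$ to the pullback.
\end{proof}

\begin{cor}\label{cor:recon}
Put $\mathcal B_i=\Sp^{B(C_{p^n}/C_{p^i})}$. Then
\[\Sp_{C_{p^n}}\simeq\mathcal B_0\underset{\Fun(\Delta^1,\mathcal B_1)}{\times}\Fun(\Delta^2,\mathcal B_1)\underset{\Fun(\Delta^1,\mathcal B_2)}{\times}\cdots\underset{\Fun(\Delta^1,\mathcal B_n)}{\times}\Fun(\Delta^2,\mathcal B_n),\]
with $u$ the first projection. The map to $\Fun(\Delta^1,\mathcal B_i)$ from the right is $\ev_{0<2}$. The map from the left is the norm for $C_{p^i}/C_{p^{i-1}}$, preceded by $\ev_1$ if $i>1$.
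\end{cor}

\begin{proof}
The case $n=0$ is trivial. Theorem~\ref{thm:glue} says that
\[\Sp_G\simeq\mathcal B_0\times_{\Fun(\Delta^1,\mathcal B_1)}\Fun(\Delta^2,\mathcal B_1)\times_{\mathcal B_1}\Sp_Q.\]
Substitute the inductive formula for $\Sp_Q$ and cancel its first factor $\mathcal B_1$.
\end{proof}

\section{The structure ring \texorpdfstring{$R_{C_{p^n}}$}{RCpn}}

We first describe modules over a free algebra, and then match that description with Theorem~\ref{thm:glue}.

\begin{defn}\label{defn:Z}
For a map of spectra $\alpha\colon W\to\bS$, define $\cZ(\alpha)$ by the pullback
\[\begin{tikzcd}[column sep=huge]
\cZ(\alpha)\ar[r]\ar[d] & \Sp\times\Sp\ar[d,"z"]\\
\Sp\ar[r,"V\mapsto\alpha\otimes V"] & \Fun(\Delta^1,\Sp),
\end{tikzcd}\]
where $z(A,C)$ is the zero map $A\to C$.
\end{defn}

Since $z$ is a section of $(\ev_0,\ev_1)$, the anima of lifts of $V$ to $\cZ(\alpha)$ is $\Null(\alpha\otimes V)$. In particular $\cZ(0\to\bS)\simeq\Sp$, and for $(\alpha,\alpha')\colon W\oplus W'\to\bS$ we have
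\begin{equation}\label{eq:sum}
\cZ(\alpha,\alpha')\simeq\cZ(\alpha)\times_\Sp\cZ(\alpha').
\end{equation}

The next lemma is known; compare Hill--Lawson \cite{HL}.

\begin{lem}\label{lem:free}
If $T=\Free(\bS\to\cof\alpha)$, then $\Mod_T\simeq\cZ(\alpha)$ over $\Sp$.
\end{lem}

\begin{proof}
For every $\mathbb E_1$-ring $R$ we have
\[\Map_{\mathbb E_1}(T,R)\simeq\Map_{\bS/}(\cof\alpha,R)\simeq\Null(W\xrightarrow{\alpha}\bS\to R).\]
The universal nullhomotopy of $W\to T$, followed by the action, gives a nullhomotopy of $\alpha\otimes V$ for each $T$-module $V$. This defines a functor $\Mod_T\to\cZ(\alpha)$ over $\Sp$.

A lift of a diagram $V\colon K\to\Sp$ to $\Mod_T$ is a $T$-module structure on the object $V$ of $\Fun(K,\Sp)$. By the universal property of endomorphism algebras \cite[Section 4.7.1]{HA}, these structures form the anima $\Map_{\mathbb E_1}(T,F(V,V))$. Taking $R=F(V,V)$ above identifies this with $\Null(\alpha\otimes V)$, as required.
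\end{proof}

\begin{con}\label{con:R}
Let $E=\bS_{hN}\in\Sp^{BQ}$, and let $\tilde E$ be the fiber of the collapse map $E\to\bS$. For a spectrum $V$, the projection formula gives $V_{hN}\simeq E\otimes V$ and $V^{hN}\simeq\Hom(E,V)$. The unit $\eta\colon V\to V^{hN}$ is induced by the collapse map, so there is a natural fiber sequence
\begin{equation}\label{eq:fib}
V\xrightarrow{\ \eta\ }V^{hN}\longrightarrow\Hom(\tilde E,V)
\end{equation}
in $\Sp^{BQ}$. The composite
\begin{equation}\label{eq:obstruction}
E\otimes V\xrightarrow{\ \Nm\ }V^{hN}\longrightarrow\Hom(\tilde E,V)
\end{equation}
is adjoint to a map of spectra $W_G\otimes V\to V$, where $W_G=(\tilde E\otimes E)_{hQ}$. Let $w_G\colon W_G\to\bS$ be this map for $V=\bS$. Evaluation at $\bS$ identifies colimit-preserving endofunctors of $\Sp$ with spectra. Hence the adjoint of \eqref{eq:obstruction} is $w_G\otimes V$, naturally in $V$.

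Define $\alpha_G\colon\tilde R_G\to\bS$ recursively by $\tilde R_{\{e\}}=0$ and
\[\alpha_G=(w_G,\alpha_Q)\colon\ \tilde R_G=W_G\oplus\tilde R_Q\longrightarrow\bS.\]
Thus $\tilde R_{C_{p^n}}=\bigoplus_{i=1}^nW_{C_{p^n}/C_{p^{i-1}}}$. Summand by summand, these are the spectrum and the map of \cite[Construction 4.5]{Pan}.
\end{con}

\begin{prop}\label{prop:step}
There is an equivalence $\Sp_G^\const\simeq\Sp_Q^\const\times_\Sp\cZ(w_G)$ over $\Sp$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:glue}, a $G$-spectrum $X$ consists of $Y=X^N$, $M=uX$, maps $\res\colon uY\to M^{hN}$ and $\tr\colon M_{hN}\to uY$, and a homotopy $\res\circ\tr\simeq\Nm$. The adjoint $\res^\flat\colon uY\to M$ is a map in $\Sp^{BG}$, with $G$ acting on $uY$ through $Q$. Its underlying map is the restriction $X^N\to X^e$. Moreover $X^H=Y^{H/N}$ for every $H\neq\{e\}$. Therefore $X$ is constant if and only if $Y$ is constant and $\res^\flat$ is an equivalence.

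Fix a constant $Y$ and put $V=Y^Q$. Restriction is a natural equivalence $V\simeq uY$ in $\Sp^{BQ}$. The pairs $(M,\res)$ with $\res^\flat$ invertible are the equivalences out of $V$ in $\Sp^{BG}$. They form a contractible anima, which contains $(V,\eta)$.

The remaining data are $\tr$ and the homotopy, that is, a lift
\[\begin{tikzcd}
& V\ar[d,"\eta"]\\
V_{hN}\ar[r,"\Nm"']\ar[ur,dashed,"\tr"] & V^{hN}.
\end{tikzcd}\]
By \eqref{eq:fib}, such a lift is a nullhomotopy of \eqref{eq:obstruction}. By adjunction, this is a nullhomotopy of $w_G\otimes V$.

The nullhomotopy so obtained is natural in $X$, so it defines a functor
\[\Sp_G^\const\to\Sp_Q^\const\times_\Sp\cZ(w_G)\]
over $\Sp_Q^\const$. We have just shown that this functor induces an equivalence on the anima of lifts of every $Y$. It is a functor over $\Sp$ because $X^G=Y^Q$.
\end{proof}

\begin{thm}\label{thm:main}
For $G=C_{p^n}$ we have $\Sp_G^\const\simeq\cZ(\alpha_G)$ over $\Sp$, and
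\[R_G\simeq\Free\bigl(\bS\to\cof(\alpha_G\colon\tilde R_G\to\bS)\bigr).\]
\end{thm}

\begin{proof}
For the trivial group both categories are $\Sp$. By Proposition~\ref{prop:step}, induction, and \eqref{eq:sum},
\[\Sp_G^\const\simeq\cZ(\alpha_Q)\times_\Sp\cZ(w_G)\simeq\cZ(\alpha_G).\]
Now apply Lemma~\ref{lem:free} and the uniqueness in Theorem~\ref{thm:morita}.
\end{proof}

\section{The \texorpdfstring{$\mathbb Z$}{Z}-graded equivariant Steenrod algebra}

Let $\sA^*$ be the mod $p$ Steenrod algebra and let $\Lambda=\Fp\{1,\beta\}\subseteq\sA^*$. Put $\sA_G^*=\pi_{-*}F_{\Sp_G}(\underline{\mathbb F}_p,\underline{\mathbb F}_p)$, and let $\rho\colon\sA_G^*\to\sA^*$ be the forgetful map. Cohomology has coefficients in $\Fp$, and $[-k]$ raises degrees by $k$. We use Caruso's theorem \cite[Theorem 3]{Car}: \emph{for $G=C_p$, the image of $\rho$ is $\Lambda$.}

\begin{lem}\label{lem:maps}
For $X,Y\in\Sp_G^\const$ there is a cofiber sequence, natural in both variables,
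\[F_{\Sp_G}(X,Y)\to F(X^G,Y^G)\to\Omega F(\tilde R_G\otimes X^G,Y^G).\]
\end{lem}

\begin{proof}
By Theorem~\ref{thm:main} and Definition~\ref{defn:Z}, the cofiber of the first map is the cofiber of the map induced by $z$ on mapping spectra. As $z$ is a section of $(\ev_0,\ev_1)$, this is the fiber of the map induced by $(\ev_0,\ev_1)$. For arrows $A\to C$ and $A'\to C'$, the latter map is
\[F(A,A')\times_{F(A,C')}F(C,C')\to F(A,A')\times F(C,C'),\]
with fiber $\Omega F(A,C')$. In our case $A=\tilde R_G\otimes X^G$ and $C'=Y^G$.
\end{proof}

Call an admissible monomial \emph{reduced} if it has the form
\begin{itemize}
\item $Sq^{i_1}\cdots Sq^{i_s}$ with $s\geqslant1$, $i_1$ even and $i_s>1$, when $p=2$;
\item $P^{i_1}\beta^{\epsilon_1}\cdots\beta^{\epsilon_{s-1}}P^{i_s}$ with $s\geqslant1$, when $p>2$.
\end{itemize}
Let $m_l$ be the number of reduced monomials of degree $l$. Note that $m_l=0$ for $l\leqslant1$.

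\begin{thm}\label{thm:steenrod}
Let $G=C_{p^n}$ and $I^*=\ker\rho$.
\begin{itemize}
\item[(1)] The Bockstein generates a subalgebra $\Lambda\subseteq\sA_G^*$. We have $\sA_G^*=\Lambda\oplus I^*$ and $(I^*)^2=0$.
\item[(2)] The $\Lambda$-bimodule $I^*$ is free: $I^*\cong\bigoplus_k(\Lambda\otimes\Lambda)[-k]^{\oplus r_k}$.
\item[(3)] The ranks $r_k$ vanish for $k\leqslant2$, and for $k\geqslant3$ they are
\begin{equation}\label{eq:ranks}
r_k=n\Bigl(\Bigl\lfloor\frac{k-1}{2}\Bigr\rfloor+\sum_{i=1}^{k-4}i\,m_{k-2-i}\Bigr)-m_{k-1}.
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
Put $J^*=H^*(\tilde R_G\otimes\Fp)\cong H^*(\tilde R_G)\otimes\sA^*$. Lemma~\ref{lem:maps} gives a long exact sequence
\[\cdots\to\sA^{k-1}\to J^{k-2}\xrightarrow{\ \partial\ }\sA_G^k\xrightarrow{\ \rho\ }\sA^k\to\cdots.\]
By naturality it is a sequence of $\sA_G^*$-bimodules, up to the usual signs, in which $\sA_G^*$ acts on $\sA^*$ and $J^*$ through $\rho$.

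(1) The Bockstein of the constant Mackey functor $\underline{\mathbb F}_p$ lifts $\beta$. It squares to zero because it factors through the integral Bockstein. The map $\rho$ factors through restriction to $N$, so its image lies in $\Lambda$ by Caruso's theorem. Hence $\sA_G^*=\Lambda\oplus I^*$. If $x,y\in I^*$, then $x=\partial a$ for some $a$, and
\[xy=\pm\partial(a\,\rho(y))=0.\]

(2) By (1) there is an exact sequence of $\Lambda$-bimodules
\begin{equation}\label{eq:ses}
0\to(\sA^*/\Lambda)[-1]\to J^*[-2]\to I^*\to0.
\end{equation}
We check that its first two terms are free. Every admissible monomial other than $1$ and $\beta$ is uniquely $\beta^\epsilon\theta\beta^{\epsilon'}$ with $\theta$ reduced and $\epsilon,\epsilon'\in\{0,1\}$, and every such product is an admissible monomial. (For $p=2$, use $Sq^1Sq^{2j}=Sq^{2j+1}$.) So $\sA^*/\Lambda$ is free on the reduced monomials, and $\sA^*$ is a free right $\Lambda$-module.

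Next, $(E\otimes E)_{hQ}\simeq\Sigma^\infty_+B(G\times_QG)$ and $E_{hQ}\simeq\Sigma^\infty_+BG$. The isomorphism $G\times_QG\cong N\times G$ given by $(a,b)\mapsto(ab^{-1},b)$ preserves the second projection. Taking fibers gives $W_G\simeq\Sigma^\infty BN\otimes\Sigma^\infty_+BG$. Therefore
\[J^*\cong\tilde H^*(BC_p)\otimes D^*,\qquad D^*=\bigoplus_{j=1}^nH^*(BC_{p^j})\otimes\sA^*,\]
where $\beta$ acts on the left by the Cartan formula and on the right through $\sA^*$. Here $\tilde H^*(BC_p)$ is a sum of shifts of $\Lambda$, and $D^*$ is a free right $\Lambda$-module. Since $\beta(1\otimes d)=\beta\otimes d+1\otimes\beta d$, we have
\[\Lambda\otimes D^*=(1\otimes D^*)\oplus\beta(1\otimes D^*).\]
So a right basis of $D^*$ is a bimodule basis of $\Lambda\otimes D^*$, and $J^*$ is free.

Finally, $\Lambda\otimes\Lambda$ is an exterior algebra on two generators, so its free modules are injective. Hence \eqref{eq:ses} splits. Thus $I^*$ is projective and bounded below, and so it is free.

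(3) Put $m(t)=\sum m_lt^l$. The Poincar\'e series of $\sA^*$ is $(1+t)+(1+t)^2m(t)$, and that of $H^*(\tilde R_G)$ is $nt/(1-t)^2$. Taking Poincar\'e series in \eqref{eq:ses} and dividing by $(1+t)^2$ gives
\[\sum_kr_kt^k=\frac{nt^3}{(1-t)(1-t^2)}+\frac{nt^3}{(1-t)^2}\,m(t)-t\,m(t).\]
The first fraction is $n\sum_{k\geqslant3}\lfloor(k-1)/2\rfloor t^k$, and the second is $n\sum_{i\geqslant1}i\,t^{i+2}$. Comparing coefficients proves (3).
\end{proof}

\end{document}
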